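\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[headings]{fullpage}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{ptn}{Proposition}[section]
\newtheorem{lemma}[ptn]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[ptn]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Sec}{Sec}
\newcommand{\Aff}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathbf L}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\dd}{\mathbf d}
\newcommand{\nc}{\mathfrak n}
\newcommand{\BBB}{\mathscr B}
\newcommand{\DDD}{\mathscr D}
\newcommand{\MMM}{\mathscr M}
\newcommand{\OOO}{\mathscr O}
\newcommand{\SSS}{\mathscr S}
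\newcommand{\TTT}{\mathscr T}
\newcommand{\UUU}{\mathscr U}
\newcommand{\XXX}{\mathscr X}

\begin{document}

\title[Rational curves on twisted products of toric varieties]
{Rational curves on twisted products of toric varieties\\ by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faisant proved that the motivic Batyrev--Manin--Peyre principle for rational
curves passes from a variety to its twisted products with smooth projective
split toric varieties. We give a short proof of this theorem, and of the
equidistribution theorem for toric varieties on which it was based.

Both follow from one estimate, obtained from polynomial interpolation and the
inclusion--exclusion argument of Vakil and Wood. The estimate is uniform in the
twist and improves the known error term. It requires neither M\"obius inversion
nor motivic integration.
\end{abstract}

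\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note is about the class, in the Grothendieck ring of varieties, of the
space of rational curves of large degree on a bundle of toric varieties.
By analogy with the distribution of rational points of bounded height,
Peyre \cite{Pey21} asked whether classes of spaces of curves converge once they
are normalised. Faisant \cite{Fai25a} described the expected limit by means of
Bilu's motivic Euler products \cite{Bil23}.

For split toric varieties, the first results are due to Bourqui \cite{Bou09}
and to Bilu, Das and Howe \cite{BDH22}. In \cite{Fai25a}, Faisant proved
convergence, strengthened it to equidistribution, and deduced a theorem on
twisted products. Convergence was later extended to curves of any genus, with
universal torsors \cite{Fai25b} and with a motivic Poisson formula \cite{BF26}.
The main results of these last two papers concern neither equidistribution nor
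twisted products, for which the only proofs we know of are those of
\cite{Fai25a}.

\subsection*{Framework}

Let $k$ be an arbitrary field.

\subsubsection*{Rings of varieties}
Let $\MMM_k$ be the Grothendieck ring of $k$-varieties with the class $\LL$ of
the affine line inverted. In positive characteristic, as in \cite{Fai25a}, the
source and the target of a radicial surjective morphism are given the same
class. We write $\widehat{\MMM}_k$ for the completion along the dimensional
filtration, and $O(\LL^a)$ for an element of virtual dimension at most $a$.
When $k\subset\mathbf C$ there is also a completion $\widehat{\MMM}_k^{\,w}$
along the weight filtration, which receives a continuous ring morphism from
$\widehat{\MMM}_k$.

\subsubsection*{Spaces of curves}
Let $V$ be a smooth, projective and geometrically integral $k$-variety whose
Picard group is free of finite rank. The Fano-like varieties of \cite{Fai25a}
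are of this kind. Given a dense open subset $U\subset V$ and
$\delta\in\Pic(V)^\vee$, let $\Hom^\delta(\PP^1,V)_U$ be the scheme of morphisms
$f:\PP^1\to V$ which meet $U$ and satisfy $\deg f^*L=\delta\cdot L$ for all
$L\in\Pic(V)$. Its normalised class is
\[
\nc_\delta(V,U)=\bigl[\Hom^\delta(\PP^1,V)_U\bigr]\,\LL^{-\delta\cdot\omega_V^{-1}}.
\]
We write $\delta\to\infty$ when $\delta$ runs through the set
$\Eff(V)^\vee_\ZZ$ of integral points of the dual of the effective cone, and
its distance to the boundary of this dual cone tends to infinity.
The \emph{motivic Batyrev--Manin--Peyre principle} for $(V,U)$ says that
$\nc_\delta(V,U)$ then converges \cite[Question~1]{Fai25a}.

For a finite subscheme $\SSS\subset\PP^1_k$, write $V(\SSS)$ for the $k$-scheme
of morphisms $\SSS\to V$. If $W\subset V(\SSS)$ is constructible, we define
$\nc_\delta(V,U\mid W)$ in the same way, keeping only the curves with
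$f_{|\SSS}\in W$.

\subsection*{Main results and organisation}

Throughout, $X$ is a smooth projective split toric variety over $k$, with torus
$T$, dimension $n\geqslant1$, Picard rank $r$ and boundary divisors
$(D_\alpha)_{\alpha\in I}$. We fix a $T$-stable dense open subset $U\subset X$,
for instance $T$ or $X$. For $\SSS$ of length $\ell$ and $W\subset X(\SSS)$
constructible, the expected limit is
\begin{equation}\label{eq:tau}
\tau(X\mid W)=\frac{\LL^n}{(1-\LL^{-1})^r}\cdot\frac{[W]}{\LL^{n\ell}}
\left(\frac{[\Gm(\SSS)]}{\LL^{\ell}}\right)^{r}
\prod_{p\in\PP^1\setminus\SSS}(1-\LL^{-1})^r\frac{[X]}{\LL^n}.
\end{equation}
The last factor is a motivic Euler product, recalled in
Section~\ref{sec:euler}. The quotient $[\Gm(\SSS)]\LL^{-\ell}$ is what
\cite{Fai25a} writes as $\prod_{p\in|\SSS|}(1-\LL_p^{-1})$. When $\SSS$ is empty
and $W$ is a point, \eqref{eq:tau} is the motivic Tamagawa number $\tau(X)$.

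The first statement contains Theorem~1 of \cite{Fai25a}.

\begin{thmintro}\label{thm:twisted}
Let $\BBB$ be a smooth, projective and geometrically integral $k$-variety whose
Picard group is free of finite rank, $\UUU\subset\BBB$ a dense open subset and
$\TTT\to\BBB$ a Zariski-locally trivial $T$-torsor. Set
\[
\pi:\XXX=\TTT\times^TX\longrightarrow\BBB,\qquad
\DDD_\alpha=\TTT\times^TD_\alpha,\qquad
\widetilde\UUU=\pi^{-1}(\UUU)\cap(\TTT\times^TU).
\]
For every $\delta\in\Eff(\XXX)^\vee_\ZZ$, one has
\[
\nc_\delta(\XXX,\widetilde\UUU)=\nc_{\pi_*\delta}(\BBB,\UUU)
\Bigl(\tau(X)+O\bigl(\LL^{\,n-1-\min_\alpha\delta\cdot\DDD_\alpha}\bigr)\Bigr).
\]
If $\nc_\beta(\BBB,\UUU)$ tends to a limit $c$ as $\beta\to\infty$, in
$\widehat{\MMM}_k$ or in $\widehat{\MMM}_k^{\,w}$, then
$\nc_\delta(\XXX,\widetilde\UUU)$ tends to $\tau(X)\,c$ in the same ring as
$\delta\to\infty$.
\end{thmintro}

The second one is the equidistribution theorem
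\cite[Theorems 2 and 5.6]{Fai25a}.

\begin{thmintro}\label{thm:equi}
Let $\SSS\subset\PP^1_k$ be a finite subscheme of length $\ell$ and
$W\subset X(\SSS)$ a constructible subset. If $\delta\in\Eff(X)^\vee_\ZZ$
satisfies $\min_\alpha\delta\cdot D_\alpha\geqslant\ell-1$, then
\[
\nc_\delta(X,U\mid W)=\tau(X\mid W)
+O\bigl(\LL^{\,\dim W+(n-1)(1-\ell)-\min_\alpha\delta\cdot D_\alpha}\bigr).
\]
In particular, $\nc_\delta(X,U\mid W)$ tends to $\tau(X\mid W)$ in
$\widehat{\MMM}_k$ as $\delta\to\infty$.
\end{thmintro}

In the error term of \cite{Fai25a}, the quantity
$-\min_\alpha\delta\cdot D_\alpha$ is replaced by
$\ell-\frac14\min_\alpha\delta\cdot D_\alpha$.

\subsubsection*{The method}
In Cox coordinates, a rational curve on $X$ is a tuple of binary forms whose
values avoid a subset $Z$ of codimension at least two in an affine space.
In \cite{Fai25a}, following Bourqui, this condition is removed by a M\"obius
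inversion which takes common factors out of the forms. This operation changes
the restriction to $\SSS$, and controlling the change is the longest part of
that proof. Twisted products are then reached through a change-of-model
theorem, proved with N\'eron smoothenings and the motivic change of variables.

We leave the forms as they are and mark points at which their value lies in
$Z$. By interpolation, the values at a few marked points and the restriction to
$\SSS$ are exactly independent. Each marked point adds one parameter and at
least two conditions, so that forms with many such points are negligible.
The resulting alternating sum is, term by term, the series defining the Euler
product. Finally, the argument needs no linear relation between the degrees of
the forms, and letting the degrees be arbitrary amounts to twisting $X$. All the
twists are thus handled together, with one error term.

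\subsubsection*{Relation with earlier work}
The inclusion--exclusion argument is due to Vakil and Wood \cite{VW15}. Bilu and
Howe \cite{BH21} expressed it with Euler products and turned it into a general
theory of Taylor conditions. Proposition~\ref{ptn:sieve} is an elementary case
of their method, which we prove in full. Related sieves have been applied to
toric varieties over number fields \cite{Hua21} and over finite fields
\cite{ChLT26}. The parametrisation of curves goes back to Cox \cite{Cox95} and
Bourqui \cite{Bou09}, the geometry of twisted products to Chambert-Loir and
Tschinkel \cite{CLT01}, and the product decomposition of
Proposition~\ref{ptn:product} to \cite[\S6]{Fai25a}. We reprove what we need of
these. Our contribution is to observe that the sieve, applied with arbitrary
degrees, replaces both the constrained M\"obius inversion and the change of
model.

The change-of-model theorem \cite[Theorem~3]{Fai25a} is neither used nor
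reproved here. Nor do we consider the conditional extension to non-toric
fibres stated in \cite[\S6]{Fai25a}, which assumes equidistribution for the
fibre.

Section~\ref{sec:euler} recalls the Euler products and Section~\ref{sec:sieve}
contains the sieve. Theorem~\ref{thm:equi} is proved in
Section~\ref{sec:toric} and Theorem~\ref{thm:twisted} in
Section~\ref{sec:twisted}.

\section{Classes and motivic Euler products}\label{sec:euler}

\subsection{Computing classes}
We use two standard rules for $k$-schemes of finite type.
\begin{itemize}
\item[(R1)] If $M_1\to M$ and $M_2\to M$ have isomorphic reduced fibres over
every point of the scheme $M$, then $[M_1]=[M_2]$.
\item[(R2)] If $M_1\to M$ is injective on geometric points, then $[M_1]$ is the
class of its constructible image.
\end{itemize}
For (R1), spread out the isomorphism at a generic point of $M$ and use
Noetherian induction. For (R2), the morphism is radicial and surjective over
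each stratum of its image. In characteristic zero such a morphism is a
piecewise isomorphism, and in positive characteristic our convention applies.

\subsection{Configuration spaces}
A \emph{composition} is a finite sequence $\mu=(\mu_1,\dots,\mu_s)$ of positive
integers, possibly empty. We put $s(\mu)=s$ and $|\mu|=\sum_i\mu_i$. Given a
dense open subset $C\subset\PP^1_k$ and an affine variety $Z$, let
\[
C_\mu(Z)=\bigl\{(p_i,z_i)_i\in(C\times Z)^{|\mu|}:
\text{the $p_i$ are distinct}\bigr\}
\big/\,\mathfrak S_{\mu_1}\times\dots\times\mathfrak S_{\mu_s}.
\]
When $Z$ is a point we write $C_\mu$. A point of $C_\mu$ over a field $K$ is a
finite \'etale subscheme $P=P_1\sqcup\dots\sqcup P_s$ of $C_K$, divided into
parts of degrees $\mu_1,\dots,\mu_s$. The fibre of $C_\mu(Z)\to C_\mu$ over this
point is the $K$-scheme $Z(P)$ of morphisms $P\to Z_K$.

We only need Euler products whose local factor is $1-[Z]\LL^{-N}$ with
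$\dim Z\leqslant N-2$. For these, Bilu's definition reads
\begin{equation}\label{eq:euler}
\prod_{p\in C}\bigl(1-[Z]\LL^{-N}\bigr)
=\sum_\mu(-1)^{s(\mu)}\,[C_\mu(Z)]\,\LL^{-N|\mu|},
\end{equation}
where $\mu$ runs over all compositions; see \cite[\S6.1]{BH21}, in particular
Example~6.1.4 there. Since $\dim C_\mu(Z)\leqslant(N-1)|\mu|$, the term indexed
by $\mu$ is $O(\LL^{-|\mu|})$. The series therefore converges to a unit of
$\widehat{\MMM}_k$.

\section{Sections avoiding a subset of codimension two}\label{sec:sieve}

This section proves the estimate from which both theorems follow.

\subsection{Setting and statement}
Let $I$ be a finite set of cardinality $N$ and $G=\Gm^I$. For
$\dd=(d_\alpha)\in\NN^I$, put $|\dd|=\sum_\alpha d_\alpha$. If $Q$ is a
$G$-variety, we denote by $Q_\dd\to\PP^1$ the bundle with fibre $Q$ glued over
the two standard charts by the cocycle $(z^{d_\alpha})_\alpha$, where $z$ is
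the cocycle of $\OOO(1)$. Thus
\[
E=(\Aff^I)_\dd=\bigoplus_{\alpha\in I}\OOO(d_\alpha).
\]
We regard $\Gamma=H^0(\PP^1,E)$ as an affine space, of dimension $|\dd|+N$.

Let $\SSS\subset\PP^1_k$ be a finite subscheme of length $\ell\geqslant0$ and
$C=\PP^1\setminus\SSS$. We write $Q_\dd(\SSS)$ for the scheme of sections of
$Q_\dd$ over $\SSS$; for example $E(\SSS)\simeq\Aff^{N\ell}$. We assume that
\[
m=\min_\alpha d_\alpha+1-\ell\geqslant0.
\]
Fix a locally closed subset $\Omega\subset E(\SSS)$ and a $G$-stable closed
subset $Z\subset\Aff^I$ of codimension at least two. Set
\[
A=\{v\in\Gamma: v_{|\SSS}\in\Omega\},\qquad a=\dim\Omega+|\dd|+N(1-\ell).
\]
A geometric point $p$ of $C$ is \emph{bad} for $v$ if $v(p)\in Z_\dd$. Let
$A^\circ\subset A$ be the constructible set of sections with no bad point.

\begin{ptn}\label{ptn:sieve}
In $\widehat{\MMM}_k$, one has
\[
[A^\circ]=[\Omega]\,\LL^{|\dd|+N(1-\ell)}
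\prod_{p\in C}\bigl(1-[Z]\LL^{-N}\bigr)+O(\LL^{a-m}).
\]
\end{ptn}

\subsection{Interpolation}
For a composition $\mu$, let $A_\mu\subset A\times C_\mu$ be the closed subset
of pairs $(v,P)$ such that every point of $P$ is bad for $v$. In particular
$A_\varnothing=A$.

\begin{lemma}\label{lem:interpolation}
If $|\mu|\leqslant m$, then $\dim A_\mu\leqslant a-|\mu|$ and
\[
[A_\mu]=[\Omega]\,\LL^{|\dd|+N(1-\ell)}\,[C_\mu(Z)]\,\LL^{-N|\mu|}.
\]
\end{lemma}

\begin{proof}
Let $P$ be a point of $C_\mu$ with residue field $K$, and trivialise each
$\OOO(d_\alpha)$ on the finite scheme $P$. The $K$-linear restriction map
\[
\Gamma_K\longrightarrow E(\SSS)_K\times\Aff^I(P)
\]
is surjective, because $\SSS_K\sqcup P$ has length
$\ell+|\mu|\leqslant d_\alpha+1$ for all $\alpha$. Its kernel has dimension
$e=|\dd|+N(1-\ell-|\mu|)$. The fibre of $A_\mu$ over $P$ is the preimage of
$\Omega_K\times Z(P)$, hence is isomorphic to
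$\Omega_K\times Z(P)\times\Aff^e_K$ up to nilpotents. So $A_\mu$ and
$\Omega\times C_\mu(Z)\times\Aff^e$ have the same reduced fibres over $C_\mu$.
They have the same class by (R1), and the same dimension, which is at most
$\dim\Omega+(N-1)|\mu|+e=a-|\mu|$.
\end{proof}

\subsection{Inclusion--exclusion}

\begin{proof}[Proof of Proposition~\ref{ptn:sieve}]
If $m=0$, all the terms are $O(\LL^a)$. Assume that $m\geqslant1$.

Let $A^\circ_\mu\subset A_\mu$ be the set of pairs $(v,P)$ such that $P$ contains
\emph{all} the bad points of $v$, so that $A^\circ_\varnothing=A^\circ$. For
$j\geqslant1$, forgetting the last part of $P$ defines a morphism
$A_{(\mu,j)}\to A_\mu$. The set $A^\circ_\mu$ is the complement of the image of
$A_{(\mu,1)}$, so it is constructible.

Suppose that $|\mu|<m$, and divide $A_\mu$ according to the number $b$ of bad
points of $v$.
\begin{itemize}
\item The locus $b=|\mu|$ is $A^\circ_\mu$.
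\item For $0<j<m-|\mu|$, the locus $b=|\mu|+j$ is the image of
$A^\circ_{(\mu,j)}$. This map is injective on geometric points, since the last
part must consist of the remaining bad points. By (R2), the locus has class
$[A^\circ_{(\mu,j)}]$.
\item The locus $m\leqslant b\leqslant\infty$ is the image of
$A_{(\mu,m-|\mu|)}$. It has dimension at most $a-m$ by
Lemma~\ref{lem:interpolation}.
\end{itemize}
Hence
\[
[A_\mu]=[A^\circ_\mu]+\sum_{0<j<m-|\mu|}[A^\circ_{(\mu,j)}]+O(\LL^{a-m}).
\]
Multiply by $(-1)^{s(\mu)}$ and sum over $|\mu|<m$. A non-empty composition is
of the form $(\mu,j)$ in exactly one way. Therefore every term on the right
other than $[A^\circ_\varnothing]$ occurs twice, with opposite signs, and
\[
[A^\circ]=\sum_{|\mu|<m}(-1)^{s(\mu)}[A_\mu]+O(\LL^{a-m}).
\]
By Lemma~\ref{lem:interpolation}, this sum is the product of
$[\Omega]\LL^{|\dd|+N(1-\ell)}=O(\LL^a)$ with the part $|\mu|<m$ of the series
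\eqref{eq:euler}. The rest of that series is $O(\LL^{-m})$.
\end{proof}

\section{Rational curves on toric varieties and their twists}\label{sec:toric}

We apply Proposition~\ref{ptn:sieve} to the universal torsor of $X$.

\subsection{Toric geometry}
We recall classical facts; see \cite[Chapters 4, 5 and 8]{CLS11} and, over an
arbitrary field, \cite[\S8]{Sal98}. Let $(\rho_\alpha)_{\alpha\in I}$ be the
primitive generators of the rays of the fan of $X$, so that $N=|I|=n+r$.
The $D_\alpha$ generate $\Pic(X)$. A character $\chi$ of $T$, seen as a rational
function on $X$, has divisor $\sum_\alpha\langle\chi,\rho_\alpha\rangle D_\alpha$.
A non-zero invariant $n$-form on $T$ has divisor $-\sum_\alpha D_\alpha$.

The morphism $G\to T$ sending $(t_\alpha)$ to
$\prod_\alpha\rho_\alpha(t_\alpha)$ is surjective, and its kernel $H$ is a split
torus of dimension $r$. Let $Y\subset\Aff^I$ be the open set of points $x$ such
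that the rays $\alpha$ with $x_\alpha=0$ lie in a common cone of the fan. There
is a $G$-equivariant morphism $Y\to X$ which is a Zariski-locally trivial
$H$-torsor, and under which $D_\alpha$ pulls back to the divisor of $x_\alpha$.

From now on $Z=\Aff^I\setminus Y$. Every ray is a cone, so a point of $Z$ has at
least two vanishing coordinates. Thus $Z$ has codimension at least two.
Moreover
\begin{equation}\label{eq:local}
1-[Z]\LL^{-N}=[Y]\LL^{-N}=(1-\LL^{-1})^r\,[X]\,\LL^{-n}.
\end{equation}
The Euler product in \eqref{eq:tau} is therefore the series \eqref{eq:euler}.
As $\Gm(\SSS)$ is a dense open subset of $\Aff^\ell$, we also see that
$\tau(X\mid W)$ is $[W]$ times a unit.

\subsection{Lifting sections}
Let $\dd\in\NN^I$ be arbitrary. Since $G$ acts on $X$ through $T$, the bundle
$X_\dd\to\PP^1$ is glued by the $T$-valued cocycle $z^{\lambda(\dd)}$, where
\[
\lambda(\dd)=\sum_\alpha d_\alpha\rho_\alpha.
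\]
The morphism $Y_\dd\to X_\dd$ is an $H$-torsor. We still write $D_\alpha$ for
the divisor $(D_\alpha)_\dd$ of $X_\dd$. Let $\Sec_\dd$ be the scheme of
sections $\sigma$ of $X_\dd\to\PP^1$ such that
$\deg\sigma^*\OOO(D_\alpha)=d_\alpha$ for all $\alpha$, and let
$\Gamma^\circ\subset\Gamma$ be the open subscheme of sections of $Y_\dd$.

\begin{lemma}\label{lem:cox}
Composition with $Y_\dd\to X_\dd$ defines a morphism
$q:\Gamma^\circ\to\Sec_\dd$. Its fibre over any point with residue field $K$ is
isomorphic to $H_K$.
\end{lemma}

\begin{proof}
Let $L_\alpha$ be the invertible sheaf on $X_\dd$ formed by the functions on
$Y_\dd$ of weight $t_\alpha$ under $H$. The coordinate $x_\alpha$ is a section
of $L_\alpha\otimes\OOO_{\PP^1}(d_\alpha)$ with divisor $D_\alpha$. Hence, for
any section $\sigma$ of $X_\dd$ over $\PP^1_K$,
\[
\deg\sigma^*L_\alpha=\deg\sigma^*\OOO(D_\alpha)-d_\alpha.
\]
The $t_\alpha$ generate the character group of the split torus $H$, and a line
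bundle of degree zero on $\PP^1_K$ is trivial. So the $H$-torsor
$\sigma^*Y_\dd$ is trivial if and only if $\sigma\in\Sec_\dd$. The lifts of
$\sigma$ to $Y_\dd$ are the sections of this torsor. They exist exactly when it
is trivial, and then form the scheme $\Hom(\PP^1_K,H_K)=H_K$.
\end{proof}

\subsection{Equidistribution}
For a constructible subset $W\subset X_\dd(\SSS)$, let $\Sec_\dd(W)_U$ be the
set of $\sigma\in\Sec_\dd$ which meet $U_\dd$ and satisfy
$\sigma_{|\SSS}\in W$. We define $\tau(X\mid W)$ by the same formula
\eqref{eq:tau}. When there is no jet condition, we write $\Sec_{\dd,U}$.

\begin{ptn}\label{ptn:main}
For every $\dd\in\NN^I$ with $\min_\alpha d_\alpha\geqslant\ell-1$,
\[
[\Sec_\dd(W)_U]\,\LL^{-|\dd|}=\tau(X\mid W)
+O\bigl(\LL^{\,\dim W+(n-1)(1-\ell)-\min_\alpha d_\alpha}\bigr).
\]
\end{ptn}

\begin{proof}
By additivity we may assume that $W$ is locally closed. Let $\Omega$ be its
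preimage in the open subset $Y_\dd(\SSS)$ of $E(\SSS)$. An $H$-torsor over a
finite scheme over a field is trivial, so the fibres of $\Omega\to W$ are
isomorphic to $H(\SSS)=\Gm(\SSS)^r$ over their residue fields. Thus
\[
[\Omega]=[W]\,[\Gm(\SSS)]^r,\qquad\dim\Omega=\dim W+r\ell.
\]

We use the notation of Section~\ref{sec:sieve} for this $\Omega$. A section
$v\in A$ already takes its values in $Y_\dd$ along $\SSS$, so
$A^\circ=A\cap\Gamma^\circ$. Since $U$ contains the open orbit, a section
$v\in A^\circ$ satisfies $q(v)\in\Sec_\dd(W)_U$ as soon as no coordinate
$v_\alpha$ is identically zero. The fibres of $A\to\Omega$ are products of
affine spaces of dimensions $d_\alpha+1-\ell\geqslant m$, one for each
coordinate. Hence the locus $v_\alpha=0$ in $A$ has dimension at most $a-m$.
Lemma~\ref{lem:cox}, (R1) and Proposition~\ref{ptn:sieve} now give
\[
(\LL-1)^r\,[\Sec_\dd(W)_U]
=[W]\,[\Gm(\SSS)]^r\,\LL^{|\dd|+N(1-\ell)}
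\prod_{p\in C}\bigl(1-[Z]\LL^{-N}\bigr)+O(\LL^{a-m}).
\]
Divide by the unit $(\LL-1)^r\LL^{|\dd|}$. By \eqref{eq:local} and $N=n+r$, the
main term becomes $\tau(X\mid W)$. The exponent of the error term becomes
\[
a-m-r-|\dd|=\dim W+(n-1)(1-\ell)-\min_\alpha d_\alpha.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:cones}
Let $\varphi$ be a surjective linear map between finite-dimensional normed real
vector spaces, sending a cone $\Lambda$ into a cone $\Lambda'$. There is an
$\varepsilon>0$ such that the image of any ball of radius $R$ centred at $x$
contains the ball of radius $\varepsilon R$ centred at $\varphi(x)$. Hence, if
the distance from $x\in\Lambda$ to $\partial\Lambda$ tends to infinity, so does
the distance from $\varphi(x)$ to $\partial\Lambda'$.

In particular, $\delta\to\infty$ implies $\delta\cdot D\to+\infty$ for every
non-zero effective divisor $D$. Indeed, on a projective variety such a divisor
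is not numerically trivial, and one takes $\Lambda'=\mathbf R_{\geqslant0}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Put $d_\alpha=\delta\cdot D_\alpha$. As $\delta$ vanishes on the divisors of
characters, $\lambda(\dd)=0$ and $X_\dd=X\times\PP^1$. As the $D_\alpha$ generate
$\Pic(X)$, we have $\Sec_\dd=\Hom^\delta(\PP^1,X)$. Finally
$\delta\cdot\omega_X^{-1}=|\dd|$. The estimate is thus
Proposition~\ref{ptn:main}, and convergence follows from Remark~\ref{rem:cones}.
\end{proof}

\begin{remark}
Some lower bound on the degree is necessary, both for our error term and for
the one in \cite[Theorem~5.6]{Fai25a}. If $\delta=0$ and $W$ is a single
constant map to a point of $T(k)$, the moduli space is a point. For
$n,\ell\geqslant3$ the error then has dimension zero, while both exponents are
negative.
\end{remark}

\section{Twisted products}\label{sec:twisted}

We keep the notation of Theorem~\ref{thm:twisted}. It remains to recognise the
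curves on $\XXX$ above a given curve on $\BBB$ as the points of some $\Sec_\dd$.

\subsection{Divisors on a twisted product}
Choose a Zariski cocycle $(g_{ij})$ for $\TTT$, so that $\XXX$ is glued from
trivial bundles with fibre $X$ by the $g_{ij}$. It is smooth and geometrically
integral. It is also projective, since an ample combination of the $D_\alpha$
gives a $\pi$-ample combination of the $\DDD_\alpha$. For a character $\chi$ of
$T$, let $M_\chi$ be the line bundle on $\BBB$ with cocycle $(\chi(g_{ij}))$.

\begin{lemma}\label{lem:divisors}\leavevmode
\begin{enumerate}
\item The sequence $0\to\Pic(\BBB)\to\Pic(\XXX)\to\Pic(X)\to0$ is exact. In
particular, $\Pic(\XXX)$ is generated by $\pi^*\Pic(\BBB)$ and the $\DDD_\alpha$.
\item $\pi^*M_\chi\simeq
\OOO\bigl(\sum_\alpha\langle\chi,\rho_\alpha\rangle\DDD_\alpha\bigr)$ for every
character $\chi$.
\item $\omega_\XXX^{-1}\simeq
\pi^*\omega_\BBB^{-1}\otimes\OOO\bigl(\sum_\alpha\DDD_\alpha\bigr)$.
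\end{enumerate}
\end{lemma}

\begin{proof}
A $T$-fixed point of $X$ gives a section of $\pi$, so $\pi^*$ is injective. The
second arrow is restriction to the generic fibre $X_{k(\BBB)}$; it is surjective
because it sends $\DDD_\alpha$ to $D_\alpha$. Its kernel is generated by the
prime divisors which do not dominate $\BBB$. These are pulled back from $\BBB$,
since $\pi$ is smooth with geometrically integral fibres. This proves (1).

The copies of the rational function $\chi$ on the charts glue to a rational
section of $\pi^*M_\chi$. Likewise, the copies of an invariant $n$-form on $T$
glue to a rational section of $\omega_{\XXX/\BBB}$. Taking divisors gives (2)
and (3).
\end{proof}

\subsection{Decomposition of the moduli space}
Let $\delta\in\Eff(\XXX)^\vee_\ZZ$. Put $\beta=\pi_*\delta=\delta\circ\pi^*$ and
$d_\alpha=\delta\cdot\DDD_\alpha\geqslant0$.

\begin{ptn}\label{ptn:product}
One has
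$\bigl[\Hom^\delta(\PP^1,\XXX)_{\widetilde\UUU}\bigr]
=\bigl[\Hom^\beta(\PP^1,\BBB)_\UUU\bigr]\,[\Sec_{\dd,U}]$.
\end{ptn}

\begin{proof}
Composition with $\pi$ maps the first scheme to the second. Let
$f:\PP^1_K\to\BBB$ be a point of the second, with residue field $K$. Pairing
Lemma~\ref{lem:divisors}(2) with $\delta$, we find
\[
\deg f^*M_\chi=\beta\cdot M_\chi=\langle\chi,\lambda(\dd)\rangle
\]
for every character $\chi$. These degrees determine a torsor under the split
torus $T$ over $\PP^1_K$. So $f^*\TTT$ is isomorphic to the torsor with cocycle
$z^{\lambda(\dd)}$, and $f^*\XXX\simeq(X_\dd)_K$. This isomorphism identifies
the pull-backs of $\DDD_\alpha$ and $\TTT\times^TU$ with $D_\alpha$ and $U_\dd$.

The lifts of $f$ to $\XXX$ are the sections of $f^*\XXX$. By
Lemma~\ref{lem:divisors}(1), a lift has multidegree $\delta$ if and only if it
has degree $d_\alpha$ along each $\DDD_\alpha$. The fibre over $f$ is therefore
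isomorphic to $(\Sec_{\dd,U})_K$, and (R1) applies.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
By Lemma~\ref{lem:divisors}(3),
$\delta\cdot\omega_\XXX^{-1}=\beta\cdot\omega_\BBB^{-1}+|\dd|$.
Proposition~\ref{ptn:product}, followed by Proposition~\ref{ptn:main} with
$\SSS=\varnothing$, gives
\[
\nc_\delta(\XXX,\widetilde\UUU)
=\nc_\beta(\BBB,\UUU)\,[\Sec_{\dd,U}]\,\LL^{-|\dd|}
=\nc_\beta(\BBB,\UUU)
\Bigl(\tau(X)+O\bigl(\LL^{\,n-1-\min_\alpha d_\alpha}\bigr)\Bigr).
\]
The map $\pi^*$ is injective and preserves effectivity. Its transpose $\pi_*$ is
thus surjective over $\mathbf R$ and sends $\Eff(\XXX)^\vee$ into
$\Eff(\BBB)^\vee$. By Remark~\ref{rem:cones}, $\delta\to\infty$ implies both
$\beta\to\infty$ and $\min_\alpha d_\alpha\to\infty$. The first factor then tends
to $c$, and the second tends to $\tau(X)$ in $\widehat{\MMM}_k$, hence in either
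completion. So the product tends to $\tau(X)\,c$, whatever the relative sizes of
$\beta$ and $\dd$.
\end{proof}

\begin{remark}
When $c$ is the motivic Tamagawa number $\tau(\BBB)$, the limit is the constant
$\tau(X)\tau(\BBB)$ of \cite{Fai25a}, which is the Tamagawa number of $\XXX$.
Indeed, write
$1+a_V=(1-\LL^{-1})^{\operatorname{rk}\Pic(V)}[V]\LL^{-\dim V}$ for the local
factor of a variety $V$. We have $[\XXX]=[X][\BBB]$, and the dimensions and
Picard ranks add up. So the factors in front of the Euler products multiply,
and $1+a_\XXX=(1+a_X)(1+a_\BBB)$. Formal Euler products are multiplicative
\cite[\S3.9]{Bil23}:
\[
\prod_{p\in\PP^1}(1+a_Xt)(1+a_\BBB t)
=\prod_{p\in\PP^1}(1+a_Xt)\prod_{p\in\PP^1}(1+a_\BBB t).
\]
Both series on the right converge at $t=1$. Reading the Euler product of $\XXX$
as the value of the left-hand side at $t=1$, we obtain
$\tau(\XXX)=\tau(X)\tau(\BBB)$.
\end{remark}

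\end{document}
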